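\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\G}{{\cal G}}
\newcommand{\M}{{\cal M}}
\newcommand{\D}{{\cal D}}
\newcommand{\tho}{\text{\th}}
\newcommand{\zb}{\bar\zeta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Stability and rigidity of the NUT geon,\\[3pt]
and instability of wormholes with small NUT charge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\noindent
Batakis has proposed a non-singular $S^3\times\mathbb R$ electrovacuum $\G$ as a stable geon, without an analysis of its perturbations. We reduce the coupled gravitational and electromagnetic perturbations of $\G$, and of every Brill wormhole, to one explicit $2\times2$ radial system. In every harmonic, $\G$ has no radiative bound state or real resonance, and it scatters without amplification. It is also nonlinearly rigid. Its deformations without incoming radiation remain of aligned type D to all orders, and nearby stationary solutions are exactly of that type, with no axisymmetry assumed. When time is not periodically identified, $\G$ has no purely growing mode. In contrast, Brill wormholes with non-zero mass and small NUT charge do have such modes, so they are linearly unstable.

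\section{Introduction}

A geon is a non-singular, self-sustained configuration of the gravitational and electromagnetic (EM) fields. Batakis \cite{ba} presented an electrovacuum $\G$ of this kind and asserted its stability under EM and gravitational perturbations. That paper contains no perturbation equations. The solution belongs to Brill's charged Taub-NUT family \cite{br}, whose horizonless members were shown by Cl\'ement, Gal'tsov and Guenouche to be geodesically complete wormholes \cite{cgg}. Rotating versions are studied in \cite{cg}. Linear stability was recently listed as an open question for the related NUT wormholes with a phantom field \cite{nhn}.

Earlier perturbation theory covers two limits of the problem. Without EM charge, Teukolsky's equation separates \cite{bc}, and metric perturbations were examined by Holzegel \cite{ho}. Without NUT charge, the coupled fields were decoupled by Zerilli, Moncrief and Chandrasekhar \cite{zm,ch}, and the overcharged naked singularity was found to be unstable \cite{dgp}. We know of no analysis of the coupled fields with both charges present. We start from the four equations that Chandrasekhar wrote for Kerr-Newman in his `phantom gauge' \cite{ch} (see also \cite{gi}), and use them to examine the stability claim for $\G$ and for the family around it.

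\section{$\G$ compared and contrasted to the Brill family}

With signature $(+,-,-,-)$ and geometric units, Brill's metric is
\begin{equation}
ds^2=\frac{\Delta}{\Sigma}(dt+2n\cos\theta\,d\phi)^2-\frac{\Sigma}{\Delta}dr^2-\Sigma\,d\Omega^2,
\label{met}
\end{equation}
where $\Sigma=r^2+n^2$ and $\Delta=r^2-2mr-n^2+e^2$. Here $m$ is the mass, $n>0$ is the NUT charge, and $e^2$ is the sum of the squared electric and magnetic charges. We put
\begin{equation}
\zeta=r-in,\qquad \M=m-in,\qquad \mu=|\M|^2/e^2,\qquad U=e^2-\M\zb .
\end{equation}
The wormholes have $\mu<1$, so that $\Delta>0$ for all $r\in\mathbb R$. The geon $\G$ has $m=0$ and $e^2=2n^2$, hence $\Delta=\Sigma$ and $\mu=1/2$. The radius used in \cite{ba} is $\sqrt\Sigma$, and its $r_o$ is $n$.

The metric (\ref{met}) has two global forms. In the {\em smooth} form, which is that of \cite{ba}, $t$ has period $8\pi n$ and the manifold is $S^3\times\mathbb R$. Nothing can grow in a periodic time. Stability then means that the geon can neither oscillate by itself nor amplify what falls on it, as in real-axis mode stability for black holes \cite{sr}. In the {\em unwrapped} form, used in \cite{cgg}, $t\in\mathbb R$ and Misner strings lie at $\theta=0,\pi$. There exponential growth is possible.

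For any solution with a non-null EM field $F$, take a null tetrad along the principal directions of $F$. In the notation of Geroch, Held and Penrose (GHP) \cite{ghp}, define the {\em deviation}
\begin{equation}
u=\big(\langle r\rangle\Psi_0,\ \langle r\rangle\Psi_1,\ \kappa,\ \sigma;\ \text{and their GHP primes}\big),
\qquad \langle r\rangle=\sqrt\Sigma .
\end{equation}
It vanishes on (\ref{met}), so its linearization is gauge invariant. Solutions with $u=0$ and $\Psi_2\ne0$ are the aligned type D electrovacua with geodesic, shear-free principal congruences. They form an explicitly known finite-parameter class \cite{dkm}, which contains the rotating wormholes of \cite{cg}.

At each end, a harmonic of the linearized $u$ with frequency $\omega\ne0$ splits into a wave $e^{-i\omega(t-|r|)}$ and a wave $e^{-i\omega(t+|r|)}$, each times powers of $r$. We call $u$ {\em unforced} if the second, incoming, wave is absent at both ends in every harmonic, and if the stationary part of $u$ is $O(1/|r|)$. Our results are as follows.

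\medskip\noindent
{\bf A. Linear stability.} {\em On the smooth $\G$, every smooth solution of the linearized Einstein-Maxwell equations with unforced $u$ has $u=0$. In every harmonic with $\omega\neq0$ the scattering matrix is unitary.}

\medskip\noindent
{\bf B. Nonlinear rigidity.} {\em (i) Consider a smooth one-parameter family of electrovacua through the smooth $\G$, with no symmetry assumed. If the Taylor coefficients of $u$ in the parameter are unforced, they all vanish.

(ii) For each smooth Brill wormhole $(g_0,F_0)$ there is an $\epsilon>0$ such that every smooth $\partial_t$-invariant electrovacuum $(g,F)$ with
\begin{equation}
|\nabla^j(g-g_0)|\le\epsilon\langle r\rangle^{-1-j},\qquad
|\nabla^j(F-F_0)|\le\epsilon\langle r\rangle^{-2-j},\qquad j\le3,
\label{close}
\end{equation}
has $u=0$ exactly. Norms are taken in orthonormal frames adapted to $\partial_t$.}

\medskip\noindent
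{\bf C. The unwrapped geon.} {\em On the unwrapped $\G$, a separated mode with $\im\omega>0$ and $u\neq0$, bounded at the strings and at both ends, must have $\re\omega\ne0$ and $\im\omega<3/n$. In particular, there is no purely growing mode.}

\medskip\noindent
{\bf D. Instability at small NUT charge.} {\em Let $0<|m|<e$. For every sufficiently large integer $\ell$ there is an $n_0>0$ with the following property. For $0<n<n_0$, the unwrapped Brill wormhole has a solution of the linearized Einstein-Maxwell equations that grows as $e^{pt/2}$ with real $p>0$, decays exponentially at both ends, vanishes to order $\ell-2$ at the strings, and is not pure gauge.}

\medskip\noindent
Thus the absence of singularities does not by itself protect a NUT wormhole. We prove A and B in section 4, and C and D in section 5.

\section{The solution for the perturbations}

In the aligned tetrad $\phi_0=\phi_2=0$, and the only Ricci component is $\Phi_{11}=2|\phi_1|^2$. Every electrovacuum with non-null $F$ then satisfies, {\em exactly},
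\begin{equation}
\begin{aligned}
(\tho-4\rho)\Psi_1-(\eth'-\tau')\Psi_0&=-(3\Psi_2-2\Phi_{11})\kappa,\\
(\tho-\rho-\bar\rho)\sigma-(\eth-\tau-\bar\tau')\kappa&=\Psi_0,\\
(\tho'-\rho')\Psi_0-(\eth-4\tau)\Psi_1&=(3\Psi_2+2\Phi_{11})\sigma,\\
(\tho'+2\rho'-\bar\rho')\kappa-(\eth'+2\tau'-\bar\tau)\sigma&=-2\Psi_1 .
\end{aligned}
\label{ghp}
\end{equation}
The first and third lines are Bianchi identities, and the second is a Ricci identity \cite{ghp}. For the fourth, apply $[\tho,\eth]$ to $\phi_1$ and use the Maxwell equations $\tho\phi_1=2\rho\phi_1$, $\eth\phi_1=2\tau\phi_1$ and their primes. This gives $\tho\tau-\eth\rho=\bar\rho\tau-\bar\tau'\rho+\tau'\sigma-\rho'\kappa$. Comparing with the difference of the Ricci identities for $\tho\tau-\tho'\kappa$ and $\eth\rho-\eth'\sigma$ gives the fourth line.

The system is linear and homogeneous in $(\Psi_0,\Psi_1,\kappa,\sigma)$. To linearize it, we only need to insert the background coefficients. We use the tetrad
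\[
{\bf l}=\frac\Sigma\Delta\partial_t+\partial_r,\qquad
{\bf n}=\frac12\Big(\partial_t-\frac\Delta\Sigma\partial_r\Big),\qquad
{\bf m}=\frac{1}{\sqrt2\,\zb}\Big(\partial_\theta+\frac{i(\partial_\phi-2n\cos\theta\,\partial_t)}{\sin\theta}\Big).
\]
In it $\tau=\tau'=0$, $\tho={\bf l}$, and
\begin{equation}
\rho=-\frac1\zeta,\quad \rho'=\frac{\Delta}{2\Sigma\zeta},\quad
\gamma=\frac{\Delta'}{4\Sigma}-\rho',\quad
\Psi_2=\frac{U}{\zeta^3\zb},\quad \Phi_{11}=\frac{e^2}{2\Sigma^2},
\end{equation}
where $\gamma$ is the spin coefficient that enters $\tho'$. Primes on functions of $r$ denote $d/dr$.

Take the dependence $e^{-i\omega(t-r_*)+ik\phi}$, with $r_*'=\Sigma/\Delta$, and put
\begin{equation}
s=2n\omega,\qquad p=2i\omega,\qquad \beta=\frac{p}{1-\mu},\qquad \D=\Delta\partial_r+2\Delta'+p\Sigma .
\end{equation}
On spin weight $j$ we have $\eth=\eth_0/(\sqrt2\zb)$ and $\eth'=\eth_0'/(\sqrt2\zeta)$, where
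\[
\eth_0=\partial_\theta-\frac{k+(s+j)\cos\theta}{\sin\theta},\qquad
\eth_0'=\partial_\theta+\frac{k+(s+j)\cos\theta}{\sin\theta}.
\]
The angular functions $Y_j$ are therefore harmonics of weight $s+j$. We normalize them by
\begin{equation}
\eth_0'Y_2=Y_1,\quad \eth_0Y_1=-\Lambda Y_2,\qquad
\Lambda=\lambda-2-3s,\quad \lambda=\ell(\ell+1)-s^2 .
\end{equation}
Substituting
\[
\Psi_0=\frac{RY_2}{\zb},\qquad \Psi_1=\frac{BY_1}{\sqrt2\,\Sigma},\qquad
\kappa=\frac{\zeta KY_1}{\sqrt2},\qquad \sigma=\frac{\zeta SY_2}{\zb}
\]
turns (\ref{ghp}), line by line, into
\begin{equation}
\begin{aligned}
B'-R&=\Big(\frac1\zb-\frac3\zeta\Big)B+\Big(\frac{e^2}\zb-\frac{3U}\zeta\Big)K,\\
S'+\frac\Lambda2K&=\frac{R-2S}{\zeta},\\
\D R-\Lambda B&=\Big(\frac3\zeta+\frac1\zb\Big)\Delta R-2\Big(\frac{3U}\zeta+\frac{e^2}\zb\Big)S,\\
\D K+2S&=\frac{4(\Delta K+B)}{\zeta}.
\end{aligned}
\label{rad}
\end{equation}

To decouple these, let $q$ be a constant and let $(w,x)$ solve
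\begin{equation}
\begin{aligned}
w'&=-\beta w+\big((q+3)\bar\M+\beta\bar U\big)V,\qquad V:=\frac{\M x}{e^2\Delta},\\
x'&=\Big(\beta-\frac{p\Sigma+\Delta'}{\Delta}\Big)x+\Big(q-\frac{\beta U}{\M}\Big)w .
\end{aligned}
\label{mq}
\end{equation}
Define
\begin{equation}
\begin{aligned}
B&=\M x-Uw,& R&=qR_0,& R_0&=\M w-\bar\M UV,\\
K&=w-\bar UV,& S&=-\frac{qS_0}{2e^2},& S_0&=|\M|^2x-\M\bar Uw .
\end{aligned}
\label{ans}
\end{equation}
We use the elementary identities
\[
\Delta'=2(\zeta-\M),\qquad \Delta-U=\tfrac12\zeta\Delta',\qquad
e^2\Delta-U\bar U=e^2(1-\mu)\Sigma,
\]
their conjugates, and $\beta(\bar\M U-\M\bar U)=-2se^2$. With $\tilde q=\mu(q+3)+2s$, differentiation of (\ref{ans}) by means of (\ref{mq}) gives
\begin{equation}
\begin{aligned}
B'-R&=\M w-(e^2\Delta'+3\bar\M U)V,\\
S_0'-e^2\tilde qK&=-2|\M|^2w-e^2\bar\M\Delta'V,\\
\D R_0-\tilde qB&=(2\M\Delta'+3\mu U)w+|\M|^2\Delta V,\\
\D K+2S&=2\Delta'w+4\bar\M\Delta V .
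\end{aligned}
\label{chk}
\end{equation}
Multiply the second line by $-q/2e^2$ and the third by $q$. By the same identities, the four right sides are then exactly those of (\ref{rad}) evaluated on (\ref{ans}). Hence (\ref{ans}) solves (\ref{rad}) whenever $q\tilde q=\Lambda$.

Now write $q=G-\frac32-s/\mu$ and $y=r-m/\mu$, and note that $U/\M=-y+in(1-\mu)/\mu$. Then (\ref{mq}) and $q\tilde q=\Lambda$ become the {\em master system}
\begin{equation}
\boxed{\begin{aligned}
w'&=-\beta w+\frac{\mu}{\Delta}\Big(G+\frac32-\beta y\Big)x,\\
x'&=\Big(\beta-\frac{p\Sigma+\Delta'}{\Delta}\Big)x+\Big(G-\frac32+\beta y\Big)w,
\end{aligned}}
\qquad G^2=\frac\Lambda\mu+\Big(\frac32+\frac s\mu\Big)^2 .
\label{master}
\end{equation}

This gives all solutions. The maps from $(w,x)$ to $(B,K)$ and to $(R_0,S_0)$ are invertible, because their determinants are non-zero multiples of $\Sigma/\Delta$. For $G\ne0$, the two roots $\pm G$ therefore split (\ref{rad}) into a direct sum of two master systems. For $G=0$ the root is double. Differentiating (\ref{ans}) with respect to $q$ then makes (\ref{rad}) triangular, with (\ref{master}) twice on the diagonal.

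Two degenerate harmonics remain, both with $\Lambda=0$. If only $Y_1$ exists, (\ref{ans}) with $q=0$ gives all solutions. If only $Y_2$ exists, $(R,S)=(R_0,-S_0/2e^2)$ with $\tilde q=0$ does so, by (\ref{chk}).

\section{Asymptotic aspects and stability of $\G$}

Let $p\ne0$. In the variables $(w,x/r)$, the matrix of (\ref{master}) tends at both ends to a constant matrix with eigenvalues $0$ and $-p$. At each end there is therefore a basis
\begin{equation}
Z_1\ \ \text{with}\ \ x/w\sim-r/\mu,\qquad\quad Z_2\ \ \text{with}\ \ x/w\sim-r,
\label{z12}
\end{equation}
where $Z_1$ and $e^{pr_*}Z_2$ have asymptotic expansions in powers of $r$. For real $\omega$, the wave $Z_1$ moves towards increasing $r$ and $Z_2$ towards decreasing $r$.

For $\G$, choose units with $n=1$, and put $a=G/2+3/4$ and $P=a^2-s^2$. The master system becomes
\begin{equation}
w'=-2isw+\frac{a-isr}{\Sigma}x,\qquad
x'=\Big(is-\frac{2r}\Sigma\Big)x+(2a-3+2isr)w,
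\label{geon}
\end{equation}
with $\lambda=2a^2-3a+2-2s^2$.

On the smooth $\G$, expand $u$ in the harmonics of $S^3$. These have $2s\in\mathbb Z$ and $\ell-s\in\mathbb Z$, and $Y_j$ exists when $\ell\ge|s+j|$. If $Y_1$ and $Y_2$ both exist, then $\Lambda=(\ell-s-1)(\ell+s+2)>0$, so $G$ is real and non-zero. In the degenerate harmonics $G$ is real as well. It suffices to treat the unprimed fields, since the isometry $r\to-r$ relates them to the primed ones.

For real $s\ne0$, consider the Hermitian form ${\cal F}=A|w|^2+C|x|^2+2\re(Dw\bar x)$, with
\begin{equation}
\begin{aligned}
A&=\Sigma^2(s^2\Sigma-2a),\qquad C=\Sigma(s^2\Sigma-3P+2a),\\
D&=\Sigma\Big[r(s^2\Sigma-2P)-\frac is(as^2\Sigma-\nu)\Big],\qquad \nu=2a-3P+2aP .
\end{aligned}
\end{equation}
By (\ref{geon}), ${\cal F}'=0$ is equivalent to
\begin{gather*}
A'+2\re[D(2a-3-2isr)]=0,\qquad \Sigma C'-4rC+2\re[D(a-isr)]=0,\\
D'-(3is+2r/\Sigma)D+(a+isr)A/\Sigma+(2a-3+2isr)C=0 .
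\end{gather*}
All three hold on substituting $P=a^2-s^2$. So ${\cal F}$ is a conserved flux. Its determinant is
\begin{equation}
AC-|D|^2=-\frac{\Sigma^2{\cal N}}{s^2},\qquad
{\cal N}=\nu^2-4s^2P^2=P(\lambda^2-s^2)+4s^2 .
\label{det}
\end{equation}

We claim that ${\cal N}>0$ in every harmonic. Since $\lambda^2-s^2=(\ell^2-s^2)((\ell+1)^2-s^2)$, there are three cases.
\begin{itemize}
\item If $\ell\ge|s|+1$, then $\lambda\ge3|s|+2$. The two real values of $P=(3a+\lambda-2)/2$ have sum $\lambda+1/4>0$ and product $[(\lambda-2)^2-9s^2]/4\ge0$. Both are thus non-negative, and ${\cal N}\ge4s^2$.
\item If $\ell=|s|$ or $\ell=|s|-1$, then $\lambda^2=s^2$ and ${\cal N}=4s^2$.
\item If $\ell=|s|-2$, then $s<0$ and only $Y_2$ exists. The condition $\tilde q=0$ gives $a=-s$, so $P=0$ and ${\cal N}=4s^2$.
\end{itemize}

On $Z_1$ we have $x\sim-2rw$, so ${\cal F}(Z_1)=\lim s^2r^6|w|^2>0$ at either end. The mixed value ${\cal F}(Z_1,Z_2)$ is constant, but it also equals $e^{\pm isr}$ times an expansion in powers of $r$. It therefore vanishes, and (\ref{det}) forces ${\cal F}(Z_2)<0$. Normalize these values to $\pm1$, and write a solution as $c_1^\pm Z_1+c_2^\pm Z_2$ at $r\to\pm\infty$. Conservation of ${\cal F}$ reads
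\begin{equation}
|c_1^+|^2+|c_2^-|^2=|c_1^-|^2+|c_2^+|^2 .
\label{unit}
\end{equation}
The left side contains the outgoing amplitudes and the right side the incoming ones. This is unitarity, and it shows that a harmonic with no incoming wave vanishes.

For $\omega=0$ we can treat all Brill wormholes at once. Now $\ell\ge1$, and (\ref{master}) gives
\begin{equation}
(\Delta^2w')'=(\ell-1)(\ell+2)\,\Delta w .
\label{stat}
\end{equation}
By (\ref{ans}), $w$ is bounded by a constant times $|K|+|R|+(|B|+|S|)/\langle r\rangle$. Thus $w\to0$ at both ends if $u\to0$, and the maximum principle gives $w=0$. Then $x=0$ too, since $G\ne-3/2$ for $\ell\ge2$ and $G=3/2$ for $\ell=1$. The primed fields follow by the isometry $(t,\phi)\to(-t,-\phi)$. This completes the proof of A.

For B, write the exact system (\ref{ghp}) and its prime as $L_{g,F}\,u=0$, and let $L_0$ be the background operator. Along a smooth family, the first non-zero Taylor coefficient of $u$ would solve $L_0u=0$. By A it vanishes, which proves B(i).

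For B(ii) we use the familiar idea of proving rigidity through fields that vanish exactly on the model solutions \cite{aik}. On $\partial_t$-invariant fields, $L_0$ is a first-order operator over $\mathbb R\times S^2$. Its symbol consists of $2\times2$ blocks with determinant proportional to $\Delta\xi_r^2/2\Sigma+|{\bf m}\cdot\xi|^2$, so it is elliptic, with two asymptotically conical ends.

By \cite{lm}, such an operator is Fredholm from $H^1_\delta$ to $L^2_{\delta-1}$ for all $\delta$ outside a discrete set. Here $\delta$ denotes the growth rate $\langle r\rangle^\delta$. Choose such a $\delta\in(-1,0)$. The kernel is trivial by (\ref{stat}), so
\[
\|u\|_{H^1_\delta}\le C\|L_0u\|_{L^2_{\delta-1}} .
\]
We have $|F_0|\asymp\langle r\rangle^{-2}$, and $F_0$ is nowhere null. Under (\ref{close}), the aligned tetrad of $(g,F)$ can thus be chosen within $O(\epsilon)$ of the background tetrad, with $j$-th derivatives of the difference $O(\epsilon\langle r\rangle^{-j})$. It follows that $u\in H^1_\delta$. It also follows that $L_{g,F}-L_0$ has principal coefficients $O(\epsilon)$ and lower-order coefficients $O(\epsilon/\langle r\rangle)$. Therefore $\|u\|_{H^1_\delta}\le C'\epsilon\|u\|_{H^1_\delta}$, and $u=0$ for small $\epsilon$.

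\section{Growing modes with unwrapped time}

For non-real $s$, the harmonics are those of complex weight (compare \cite{klp}). A separated mode is one whose components of spin weight $j$, $|j|\le2$, are multiples of one sequence $Y_j$ linked by $\eth_0$ and $\eth_0'$. We require these $Y_j$ to be bounded.

Their exponents are $\pm(k+s+j)$ at $\theta=0$ and $\pm(k-s-j)$ at $\theta=\pi$. At each pole, one branch persists down to $j=-2$ and the other up to $j=2$. Boundedness therefore selects one sign at each pole, common to all $j$. The hypergeometric equation for $Y_j$ then requires $\ell$ to exceed half the sum of the two exponents by a non-negative integer. This leaves two families:
\begin{equation}
\text{(I)}\ \ \ell\in\mathbb Z,\ \ \ell\ge|k|\ge2+|\re s|;\qquad\quad
\text{(II)}\ \ \ell\mp s=N\in\mathbb Z,\ \ |\re s|\ge2 .
\label{fam}
\end{equation}

\medskip\noindent{\em The geon.} Let $s_2=\im s>0$. A non-zero mode that is bounded at both ends gives a solution of (\ref{geon}) for which
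\[
\psi=e^{isr/2}\big(\sqrt2\,\Sigma w,\ \sqrt\Sigma\,x\big)
\]
is non-zero and decays exponentially. Differentiating (\ref{geon}) once eliminates $a$:
\begin{equation}
\psi''=\Big[-\frac{s^2}4+\frac\lambda\Sigma-\frac{is}{\sqrt\Sigma}{\sf N}-\frac3{\Sigma^2}{\sf E}\Big]\psi,\qquad
{\sf N}=\begin{pmatrix}3T&\sqrt2\\-\sqrt2&0\end{pmatrix},\quad
{\sf E}=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\label{second}
\end{equation}
where $T=r/\sqrt\Sigma\in(-1,1)$. Multiply by $\psi^\dagger/s$, integrate, and take the imaginary part. The off-diagonal terms drop out, leaving
\[
\int\Big[\frac{s_2|\psi'|^2}{|s|^2}+\Big(\frac{s_2}4-\frac{\im(\lambda/s)}\Sigma\Big)|\psi|^2
+\frac{3r}\Sigma|\psi_1|^2-\frac{3s_2}{|s|^2\Sigma^2}|\psi_2|^2\Big]dr=0 .
\]
In family (I), $\lambda/s=\ell(\ell+1)/s-s$. In family (II), $\lambda/s=N(N+1)/s\pm(2N+1)$. So $\im(\lambda/s)\le0$ in both. For $s_2\ge6$ the integral is positive, because $3|r|/\Sigma\le3/2$. Hence $\im\omega<3/n$.

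Now let $s=is_2$ be purely imaginary. Only family (I) occurs, so $\lambda\ge6+s_2^2$. Introduce the positive matrix
\[
{\sf H}=\begin{pmatrix}1&-1/\sqrt2\\-1/\sqrt2&1\end{pmatrix}.
\]
The symmetric parts of ${\sf HN}$ and ${\sf HE}$ satisfy
\[
({\sf HN})_{\rm sym}\ge-\tfrac94{\sf H},\qquad ({\sf HE})_{\rm sym}\le\tfrac43{\sf H}.
\]
The first inequality is affine in $T$. At $T=-1$ and $T=1$ the difference has positive diagonal and determinant $1/32$ and $25/32$, respectively. In the second, the difference has positive diagonal and determinant $7/72$.

Multiply (\ref{second}) by $\psi^\dagger{\sf H}$, integrate, and take the real part. We obtain
\[
\int\Big[\psi'^\dagger{\sf H}\psi'+\Big\{s_2^2\Big(\frac\Sigma4+1\Big)-\frac94s_2\sqrt\Sigma+6-\frac4\Sigma\Big\}\frac{\psi^\dagger{\sf H}\psi}{\Sigma}\Big]dr\le0 .
\]
The quadratic in braces is positive, since $81\Sigma/16<(\Sigma+4)(6-4/\Sigma)$ for $\Sigma\ge1$. Thus $\psi=0$, which proves C.

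\medskip\noindent{\em Small NUT charge: the radial mode.} By $r\to-r$ we may assume $m>0$. Take $p>0$ and $k=\ell$ in family (I). Then $s=-inp$ and
\[
G^2=\frac94+\frac{(\ell-1)(\ell+2)}\mu-\frac{n^2p^2(1-\mu)}{\mu^2}.
\]
When this is positive we take $G>0$, and (\ref{master}) is a real system. We seek a solution of type $Z_1$ at $-\infty$ and $Z_2$ at $+\infty$, so that $e^{pr_*/2}(w,x)$ decays at both ends.

The projective variable $\xi=\sqrt{\mu/\Delta}\;x/w$ obeys
\begin{equation}
\sqrt{\frac\Delta\mu}\,\xi'=G(1-\xi^2)+\beta\big[y(1+\xi^2)+J\xi\big]
-\frac32\Big(1+\xi^2+\frac{\Delta'\xi}{\sqrt{\mu\Delta}}\Big),
\label{ric}
\end{equation}
where
\begin{equation}
J=\frac{2\Delta-(1-\mu)\Sigma}{\sqrt{\mu\Delta}}>0,\qquad
J^2-4y^2=(1-\mu)^2\Big(\frac{4n^2}{\mu^2}+\frac{\Sigma^2}{\mu\Delta}\Big).
\label{J}
\end{equation}
As $r\to\pm\infty$, the limit of $\xi$ is $\mp1/\sqrt\mu$ for $Z_1$ and $\mp\sqrt\mu$ for $Z_2$. Let $\xi_L$ be the solution of type $Z_1$ at $-\infty$.

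Equation (\ref{ric}) is regular on the whole line even at $n=0$, and we begin with that case. By (\ref{J}) and $y(0)<0$, there is a $c>0$ with $J-2y\ge c(1+|r|)$ for all $r$, and $J+2y\ge c|r|$ for large $|r|$. The square bracket in (\ref{ric}) equals
\[
-(1+\eta)(J-2y)+y\eta^2\ \ \text{at}\ \xi=-1-\eta,\qquad
(1-\eta)(J+2y)+y\eta^2\ \ \text{at}\ \xi=1-\eta .
\]
Fix $\eta>0$ so small that $1+\eta<1/\sqrt\mu$, the first expression is negative, and the second is bounded below. The last term of (\ref{ric}) is bounded at both values of $\xi$. For $\ell$, and hence $G$, sufficiently large, we therefore have
\begin{equation}
\xi'<0\ \ \text{at}\ \xi=-1-\eta\ \ \text{for all }\beta>0,\qquad
\xi'>0\ \ \text{at}\ \xi=1-\eta\ \ \text{for }\beta=1 .
\label{bar}
\end{equation}
For $\beta=1$, the solution $\xi_L$ starts in the arc that runs from $1-\eta$ through $\infty$ to $-1-\eta$, and it cannot leave that arc. It never meets $-1-\eta$.

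Next fix $\ell$ and let $\beta\to\infty$. Near $r=0$ we have $\sqrt{\Delta/\mu}\approx-y\approx e^2/m$, and
\[
J+2y=\frac{(1-\mu)^2r^4}{4me^2}+O(r^5),\qquad
2+\frac{\Delta'}{\sqrt{\mu\Delta}}=\frac{2(1-\mu)r}{m}+O(r^2).
\]
Put $r=\varepsilon z$ and $\xi=1+\chi/(\beta\varepsilon)$, with $\varepsilon^3=2e^2/p$. Uniformly for bounded $z$, the coefficients of the resulting Riccati equation converge to those of
\[
\chi_z=-\chi^2+z^4-6z .
\]
With $\chi=f_z/f$ this is $f_{zz}=(z^4-6z)f$. For the trial function $f=e^{-3(z-1)^2/2}$,
\[
\frac{\int[f_z^2+(z^4-6z)f^2]\,dz}{\int f^2dz}=\frac32+\frac{25}{12}-6<0 .
\]
By Sturm's theorem some solution $f$ has two zeros, so $\chi$ passes twice through $\infty$. The value $\xi=-1-\eta$ tends to $\chi=\infty$ in this limit. For some large $\beta_1$, a solution of (\ref{ric}) therefore crosses $-1-\eta$ twice. Distinct solutions cannot meet, so $\xi_L$ crosses it at least once.

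These conclusions persist for small $n>0$ and $1\le\beta\le\beta_1$, with $G$ real and positive throughout. Indeed, (\ref{bar}) holds with a uniform margin, and the two crossings occur in a bounded interval of $r$.

All crossings of $-1-\eta$ are transversal. Unless $\xi_L$ is of type $Z_2$ at $+\infty$, it tends there to the attracting value $-1/\sqrt\mu$, locally uniformly in $\beta$. The number of crossings is then locally constant in $\beta$. This number differs at $\beta=1$ and $\beta=\beta_1$. Hence the required solution $(w_0,x_0)$ exists for some $\beta\in[1,\beta_1]$.

\medskip\noindent{\em Small NUT charge: the metric and the EM field.} We now turn $(w_0,x_0)$ into an actual perturbation by Wald's adjoint method \cite{wa}, which Torres del Castillo applied to electrovacua \cite{tc}.

Let ${\cal E}$ be the linearized Einstein-Maxwell operator on metric and vector-potential perturbations. It is formally self-adjoint, being the Hessian of the action. Let ${\cal T}$ extract $(\Psi_0,\Psi_1,\kappa,\sigma)$, and let ${\cal O}$ be the linearized operator (\ref{ghp}). Repeating the derivation of (\ref{ghp}) without imposing the field equations gives ${\cal OT}={\cal SE}$, with ${\cal S}$ of first order.

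The only source terms that occur are the ${\bf ll}$, ${\bf lm}$, ${\bf mm}$ components of the Einstein equations and the ${\bf l}$, ${\bf m}$ components of the Maxwell equations. The ${\bf mm}$ component occurs only in the third line, through $(\tho-\bar\rho)\Phi_{02}$. Consequently ${\cal O}^\dagger\Pi=0$ implies ${\cal E}{\cal S}^\dagger\Pi=0$. The metric part of ${\cal S}^\dagger\Pi$ has the form
\begin{equation}
h_{ab}=H\,{\bf m}_a{\bf m}_b+H_1{\bf l}_{(a}{\bf m}_{b)}+H_0\,{\bf l}_a{\bf l}_b,\qquad
H\propto(\tho-\rho)\Pi_3 ,
\label{h}
\end{equation}
where $\Pi_3$ is the component of $\Pi$ that multiplies the third line.

Consider the covector equal to $\Delta e^{pr_*}(w_0x-x_0w)$ on the summand with root $G$, and to zero on the other summand. It is constant on solutions of (\ref{rad}), so it solves the adjoint radial system. Combine it with the factor $e^{p(t-r_*)/2-i\ell\phi}$ and with multiples of
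\[
Y_j=\sin^{\ell+s+j}(\theta/2)\,\cos^{\ell-s-j}(\theta/2).
\]
This gives a solution $\Pi$ of ${\cal O}^\dagger\Pi=0$ that grows as $e^{pt/2}$ and decays exponentially at both ends. The perturbation ${\cal S}^\dagger\Pi$ has the same two properties. It involves only $Y_0,Y_1,Y_2$, and $\re s=0$, so it vanishes to order $\ell-2$ at the strings.

It remains to show that it is not pure gauge. By (\ref{ans}), the part of $(B,K,R,S)=(0,0,1,0)$ in the summand $G$ is a non-zero vector with $S_0=0$. Hence $\Pi_3$ is a non-zero multiple of $S_0(w_0,x_0)$. On $Z_1$ we have $S_0\sim|\M|^2(1-1/\mu)rw$, so $\Pi_3\not\equiv0$.

For a perturbation (\ref{h}), the conjugate shear of ${\bf l}$ is proportional to $(\tho+\bar\rho-\rho)H$. The Ricci identity for the shear then gives the gauge invariant
\[
\bar\Psi_0\propto(\tho-\rho)^2H\propto\zeta^{-1}\tho^3(\zeta\Pi_3),
\]
where $\bar\Psi_0$ is extended complex-linearly to complex perturbations. If it vanished, $\zeta\Pi_3$ would be $e^{p(t-r_*)/2}$ times a non-zero polynomial in $r$, and would grow as $r\to-\infty$. This contradicts its decay.

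So ${\cal S}^\dagger\Pi$ is not pure gauge. Neither is its real part, because its imaginary part is a rotated copy of the real part. This proves D.

\section{Conclusions}

The stability asserted in \cite{ba} holds for the smooth geon, in the precise sense of A and B. Without incoming radiation, $\G$ cannot leave the aligned type D class, linearly or at any higher order. Every nearby stationary solution lies in that class exactly, and incoming waves are never amplified. With unwrapped time the family is not uniformly well behaved. Massive wormholes with small NUT charge have purely growing modes, although they are non-singular, while $\G$ has none.

Three limits of these results should be stated. For the unwrapped $\G$ we have not excluded oscillatory modes with $0<\im\omega<3/n$, so C falls short of full mode stability in that form of the spacetime. The threshold $n_0$ in D is not explicit. Finally, both forms of (\ref{met}) contain closed timelike curves, and none of our statements concerns a global Cauchy problem. The first two questions are now questions about the single system (\ref{master}).

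\end{document}
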